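\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=32mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\fmod}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
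\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}

\begin{document}

\title{Spherical Objects, One Wall at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hara and Wemyss proved that, in the null category of a partial crepant resolution of a Kleinian singularity or of a Gorenstein terminal $3$-fold flopping contraction, mutation functors carry every object without negative self-extensions into a standard heart. Their proof depends on a homological characterisation of the atoms of the Deligne groupoid, imported from the proof that the pure braid group acts faithfully. This paper gives a proof which needs only the defining relations of the groupoid and the effect of crossing a single wall. The classifications of semibricks and of bounded t-structures then take a few lines each, uniformly in dimensions two and three, and the first no longer requires $\tau$-tilting theory. The corresponding results for silting discrete algebras are also recovered.
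\end{abstract}

\maketitle

\section{Introduction}

Spherical objects give rise to twist autoequivalences \cite{ST}, and the usual way to classify them is to apply twists until the object becomes small enough to recognise \cite{IU, BDL, SW}. Hara and Wemyss \cite{HW1} discovered that, for the null categories of surfaces and flops, this can be done for any object with no negative self-extensions.

In their argument it is easy to find a mutation which does no harm. The difficulty is to show that a sequence of such mutations eventually does some good. The purpose of this paper is to show that this follows directly from the braid relations.

\subsection{Setting}\label{sec: setting}
As in \cite{HW1}, let $f\colon X\to\Spec R$ be one of the following.
\begin{enumerate}
\item The minimal resolution of a Kleinian singularity.
\item A partial crepant resolution of a Kleinian singularity.
\item A $3$-fold flopping contraction, with $X$ Gorenstein terminal and $R$ complete local.
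\end{enumerate}
The null category is $\cC=\{x\in\Db(\coh X)\mid \mathbf{R}f_*x=0\}$. It is one of a family of categories $\cC_\sC$, indexed by the chambers of a finite hyperplane arrangement. Each has a standard heart, with simple objects $\cS_1,\dots,\cS_n$. Crossing the $i$th wall of a chamber gives a mutation functor $\Phi_i$, and a morphism $\beta\colon\sC\to\sD$ in the Deligne groupoid gives an equivalence $\Phi_\beta\colon\cC_\sC\to\cC_\sD$. The \emph{atoms} are the positive paths which cross no hyperplane twice. Details are recalled in \S\ref{sec: prelim}.

\subsection{Main Results}
We reprove the main theorem \cite[1.1]{HW1}, in all three settings.

\begin{thm}[\ref{main}]\label{intro main}
Let $x\in\cC_\sC$ be such that $\Hom(x,x[k])=0$ for all $k<0$. Then $\Phi_\beta(x)$ belongs to the standard heart of $\cC_\sD$ for some $\beta\colon\sC\to\sD$.
\end{thm}

The new step is the following observation (\ref{key}). Suppose that $y$ lies in degrees $\geq 0$, that $\alpha$ is an atom, and that $\cS_i$ has a non-zero map to $\Phi_\alpha(y)$. Then $\alpha$ has not crossed the hyperplane belonging to $\cS_i$. For if it had, the braid relations would allow that crossing to be made last, and undoing it would produce a non-zero map from $\cS_i[1]$ to an object in degrees $\geq0$.

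The same observation gives both of the main corollaries \cite[1.2, 1.3]{HW1}. An object $x=x_1\oplus\dots\oplus x_r$ is called a \emph{semibrick} if it has no negative self-extensions and $\Hom(x_j,x_k)\cong\bC\delta_{jk}$. Spherical objects are examples, with $r=1$.

\begin{cor}[\ref{semibricks}, \ref{t-structures}]\label{intro cor}
In each of the three settings, the following hold.
\begin{enumerate}
\item Every semibrick in $\cC_\sC$ is sent by some $\Phi_\beta$ to a sum of distinct simples.
\item The heart of every bounded t-structure on $\cC_\sC$ is sent by some $\Phi_\beta$ onto a standard heart.
\end{enumerate}
\end{cor}

\subsection{Relation to Earlier Work}\label{sec: compare}
The closest argument is that of \cite[\S3]{HW1}, which is also the one presented in the survey \cite[\S1.4]{HW2}. Its strategy is kept here: induct on the range of the cohomology, take a maximal atom which does not raise the top degree, and examine a simple in the socle of the lowest cohomology. These ideas are due to Hara and Wemyss.

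To carry them out, \cite[2.17, 3.3]{HW1} draws on three results about compositions of mutation functors.
\begin{enumerate}
\item[(a)] The functor of every atom is given by a tilting module of projective dimension at most one, and so sends the simples into degrees $[0,1]$. This is \cite[4.6]{HiW} and \cite[5.30, 9.34]{IW2}.
\item[(b)] Conversely, an atom followed by one more wall crossing is again an atom if it sends the simples into degrees $[0,1]$. This is deduced, by singular Calabi--Yau duality, from the homological detection of Deligne normal forms \cite[6.3]{HiW}, \cite[10.17]{IW2}, which is the core of the proof of faithfulness.
\item[(c)] The longest atom permutes the simples, up to shift.
\end{enumerate}
None of these is used or reproved below. In fact the proof applies to representations of the Deligne groupoid for which (a) is false (see \ref{example}). The device behind \ref{key}, of transporting a map out of $\cS_i$ along $\Phi_i$, comes from Brav and Thomas \cite[\S3]{BT}. They apply it to maps of the highest degree, whereas here it is applied to those of the lowest degree, where left exactness does the work.

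The saving is larger for \ref{intro cor}(1). The proof in \cite[3.6]{HW1} uses the silting discreteness of contraction algebras \cite{Au1}, the bijections of Asai \cite{As} and Koenig--Yang \cite{KY}, and August's description of derived equivalences between contraction algebras \cite{Au2}. It reaches surfaces by realising them as slices of $3$-fold flops. All of this is replaced by one further application of the proposition that proves \ref{intro main}.

\subsection{Silting Discrete Derived Categories}
The algebraic results \cite[1.7, 1.8]{HW1} follow the same pattern.

\begin{thm}[\ref{silting main}]
Let $A$ be a silting discrete finite dimensional algebra. Every object of $\Db(\fmod A)$ with no negative self-extensions lies in the heart of a bounded t-structure, and every semibrick is part of a simple minded collection.
\end{thm}

For the first assertion, the proof given here is a condensed form of \cite[6.11]{HW1}. The gain is in the second, which now needs neither realisation functors nor Asai's bijection.

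\subsection*{Conventions}
The ground field is $\bC$, and modules are right modules. Paths compose from right to left. Numbered references to \cite{HW1} are to the arXiv version.

\section{Preliminaries}\label{sec: prelim}

This section recalls the constructions needed to state \ref{intro main}, and proves the two standard lemmas that will be used.

\subsection{Hearts of Finite Length}
Given a t-structure $(\cT^{\leq0},\cT^{\geq0})$, write $\HH^k$ for its cohomology functors and set $[a,b]=\cT^{\geq a}\cap\cT^{\leq b}$. A \emph{simple} will mean a simple object of the heart.

\begin{lem}\label{basic}
Suppose that the heart has finite length, and let $x\in\cT^{\leq0}$ and $y\in\cT^{\geq0}$.
\begin{enumerate}
\item If $\HH^0x\neq0$, there is a non-zero map from $x$ to a simple. If $\HH^0y\neq0$, there is a non-zero map from a simple to $y$.
\item If $\cS$ is simple, then the composite of two non-zero maps $x\to\cS\to y$ is non-zero.
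\end{enumerate}
\end{lem}
\begin{proof}
By truncation, $\HH^0$ induces isomorphisms $\Hom(x,\cS)\cong\Hom(\HH^0x,\cS)$ and $\Hom(\cS,y)\cong\Hom(\cS,\HH^0y)$. A non-zero object of finite length has a simple quotient and a simple subobject, which gives (1). In (2), applying $\HH^0$ gives an epimorphism onto $\cS$ followed by a monomorphism.
\end{proof}

\subsection{Chambers and Mutation Functors}\label{sec: functors}
The setup is that of \cite[\S2]{HW1}. Attached to $f$ is a finite simplicial arrangement $\cH$ of linear hyperplanes in $\mathbb{R}^n$, where $n$ is the number of exceptional curves. The walls of each chamber are labelled $1,\dots,n$, and a wall has the same label from both sides. Crossing the $i$th wall is written $s_i$.

Each chamber $\sC$ carries an algebra $\Lambda_\sC$, with vertex idempotents $e_0,\dots,e_n$ and projectives $P_j=e_j\Lambda_\sC$. In the three settings of \S\ref{sec: setting}, this is respectively the affine preprojective algebra $\Pi$, a contracted preprojective algebra $e\Pi e$, and $\End_R(M_\sC)$ for a rigid Cohen--Macaulay module $M_\sC$. Set
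\[
\cC_\sC=\{x\in\Db(\fmod\Lambda_\sC)\mid \HH^*(x)e_0=0\}.
\]
For the chamber corresponding to $X$, the equivalence of \cite{VdB} identifies this with $\cC$. The usual t-structure restricts to a bounded t-structure on $\cC_\sC$, whose heart $\fmod\Lambda_\sC/(e_0)$ is the \emph{standard heart}. The algebra $\Lambda_\sC/(e_0)$ is finite dimensional, and its simples are the one-dimensional modules $\cS_1,\dots,\cS_n$ at the vertices $1,\dots,n$. The chamber is omitted from $\cS_i$, $\cC^{\leq0}$ and $\cC^{\geq0}$ when it is clear.

The \emph{mutation functor} of a crossing $s_i\colon\sC\to\sD$ is the equivalence
\[
\Phi_i=\RHom_{\Lambda_\sC}(T_i,-)\colon\cC_\sC\to\cC_\sD,
\qquad T_i=P_i'\oplus\bigoplus_{j\neq i}P_j.
\]
Here $P_i'$ is by construction the cokernel in an approximation sequence
\begin{equation}\label{exchange}
0\to P_i\to Q\to P_i'\to0,\qquad Q\in\add\bigoplus_{j\neq i}P_j.
\end{equation}
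The module $T_i$ is tilting, and $\End(T_i)\cong\Lambda_\sD$, with $e_i$ corresponding to $P_i'$ and $e_j$ to $P_j$ for $j\neq i$; see \cite[6.7, 6.8]{IW1} and \cite[\S2.3]{W}. For the minimal resolution $T_i=\Pi(1-e_i)\Pi$, and for flops $T_i=\Hom_R(M_\sC,M_\sD)$.

The following facts about one wall are well known (compare \cite[2.17(1), 3.3(4)]{HW1}), and can be read off from the definition.

\begin{lem}\label{one wall}
For every wall crossing $s_i$, the following statements hold.
\begin{enumerate}
\item $\Phi_i(\cC^{\geq0})\subseteq\cC^{\geq0}$.
\item $\Phi_i(\cS_i)\cong\cS_i[-1]$.
\item If $x\in\cC^{\leq0}$ and $\Hom(x,\cS_i)=0$, then $\Phi_i(x)\in\cC^{\leq0}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) This holds since $T_i$ is a module.\\
(2) We have $\RHom(P_j,\cS_i)=0$ for $j\neq i$, and $\RHom(P_i,\cS_i)=\bC$. Hence $\RHom(P_i',\cS_i)=\bC[-1]$ by \eqref{exchange}. So the cohomology of $\Phi_i(\cS_i)$ is one-dimensional, in degree one and at vertex $i$.\\
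(3) By \eqref{exchange}, $T_i$ has projective dimension at most one, so $\Phi_ix\in\cC^{\leq1}$. For $j\neq i$ we have $\HH^1(\Phi_ix)e_j=\Hom(P_j,x[1])=0$, so the only possible simple quotient of $\HH^1(\Phi_ix)$ is $\cS_i$. But by (2),
\[
\Hom(\HH^1(\Phi_ix),\cS_i)\cong\Hom(\Phi_ix,\cS_i[-1])\cong\Hom(x,\cS_i)=0.
\]
Thus $\HH^1(\Phi_ix)=0$.
\end{proof}

\subsection{Deligne Groupoid}\label{sec: groupoid}
A \emph{positive path} is a sequence of wall crossings, possibly empty, and it is an \emph{atom} if it crosses no hyperplane twice. Any two chambers are joined by an atom, obtained by following a generic line segment. An atom crosses exactly those hyperplanes which separate its endpoints, so its length is at most $|\cH|$, and any atom $-\sC\to\sC$ has length equal to $|\cH|$.

The \emph{Deligne groupoid} is generated by the wall crossings, subject to the relations that atoms with the same source and target are equal. The mutation functors satisfy these braid relations, that is
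\begin{equation}\label{braid}
\Phi_\alpha\cong\Phi_{\alpha'}\quad\text{for any two atoms }\alpha,\alpha'\colon\sC\to\sD,
\end{equation}
where $\Phi_\alpha$ is the composition of the $\Phi_i$ along $\alpha$. This is due to \cite{ST} and \cite[6.6]{IR} for the minimal resolution, \cite[5.30]{IW2} for partial resolutions, and \cite[3.22]{DW} for flops. It is what defines $\Phi_\beta$ for a morphism $\beta$ of the groupoid, and so is already presupposed by the statement of \ref{intro main}.

\section{Classification of Spherical Objects}\label{sec: main}

This section proves \ref{intro main} and \ref{intro cor}(1), using only \ref{basic}, \ref{one wall} and \eqref{braid}.

\subsection{Extending Atoms}
The following is the key lemma. Note that it places no condition on the self-extensions of $y$.

\begin{lem}\label{key}
Let $\alpha\colon\sC\to\sD$ be an atom, and let $y\in\cC_\sC^{\geq0}$. If $\Hom(\cS_i,\Phi_\alpha y)\neq0$, then $s_i\circ\alpha$ is an atom.
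\end{lem}
\begin{proof}
Let $\sE$ be the chamber across the $i$th wall of $\sD$, and let $H$ be the hyperplane between them. If $s_i\circ\alpha$ is not an atom, then $\alpha$ crosses $H$, so $\sC$ and $\sE$ lie on the same side of $H$. An atom $\gamma\colon\sC\to\sE$ therefore avoids $H$, and so $s_i\circ\gamma\colon\sC\to\sD$ is an atom. By \eqref{braid} and \ref{one wall}(2),
\[
\Hom(\cS_i,\Phi_\alpha y)\cong\Hom(\cS_i,\Phi_i\Phi_\gamma y)\cong\Hom(\cS_i[1],\Phi_\gamma y).
\]
This is zero, since $\Phi_\gamma y\in\cC^{\geq0}$ by \ref{one wall}(1).
\end{proof}

\begin{prop}\label{alternative}
Let $\cB\subseteq\cC_\sC^{\leq0}$ be any collection of objects, and let $\alpha$ have maximal length among the atoms starting at $\sC$ such that $\Phi_\alpha\cB\subseteq\cC^{\leq0}$. Then for each $y\in\cC_\sC^{\geq0}$, either $\Phi_\alpha y\in\cC^{\geq1}$, or there is a non-zero composite
\[
\Phi_\alpha x\to\cS_i\to\Phi_\alpha y
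\]
for some $x\in\cB$ and some $i$.
\end{prop}
\begin{proof}
Such an $\alpha$ exists, since the empty path qualifies and atoms have bounded length. By \ref{one wall}(1), $\Phi_\alpha y\in\cC^{\geq0}$. If it is not in $\cC^{\geq1}$, then \ref{basic}(1) gives a non-zero map $\cS_i\to\Phi_\alpha y$, and so $s_i\circ\alpha$ is an atom by \ref{key}. Since this atom is longer than $\alpha$, some $x\in\cB$ has $\Phi_i\Phi_\alpha x\notin\cC^{\leq0}$. By \ref{one wall}(3) there is a non-zero map $\Phi_\alpha x\to\cS_i$, and the composite is non-zero by \ref{basic}(2).
\end{proof}

\subsection{Main Results}
Call a collection $\cB\subseteq\cC_\sC$ \emph{bounded} if it is contained in some $[a,b]$. Since $[a,b]$ is the extension closure of finitely many shifts of simples, every $\Phi_\beta$ preserves boundedness. Theorem~\ref{intro main} is the case $\cB=\{x\}$ of the following.

\begin{thm}\label{main}
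Let $\cB\subseteq\cC_\sC$ be bounded, with $\Hom(x,x'[k])=0$ for all $x,x'\in\cB$ and all $k<0$. Then $\Phi_\beta\cB$ is contained in the standard heart of $\cC_\sD$ for some $\beta\colon\sC\to\sD$.
\end{thm}
\begin{proof}
We first move $\cB$ into degrees $\leq0$. An atom $\ell\colon-\sC\to\sC$ has the greatest possible length, so \ref{alternative} applied to the empty collection gives $\Phi_\ell(\cC^{\geq0})\subseteq\cC^{\geq1}$. Taking left orthogonals, $\Phi_\ell^{-1}(\cC^{\leq0})\subseteq\cC^{\leq-1}$. After applying finitely many functors of this form, we can thus assume that $\cB\subseteq[a,0]$ for some $a\leq0$.

If $a<0$, choose $\alpha$ for $\cB$ as in \ref{alternative}. For each $x'\in\cB$, the object $y=x'[a]$ lies in $\cC^{\geq0}$, and $\Hom(x,y)=0$ for all $x\in\cB$. The second alternative in \ref{alternative} is therefore impossible, and so $\Phi_\alpha y\in\cC^{\geq1}$. Hence $\Phi_\alpha\cB\subseteq[a+1,0]$. Repeating this step, we reach $[0,0]$.
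\end{proof}

Once degree zero has been reached, one more step produces simples.

\begin{cor}\label{semibricks}
If $x=x_1\oplus\dots\oplus x_r\in\cC_\sC$ is a semibrick, then $\Phi_\beta(x)\cong\bigoplus_{i\in I}\cS_i$ for some $\beta\colon\sC\to\sD$ and some $I\subseteq\{1,\dots,n\}$.
\end{cor}
\begin{proof}
By \ref{main}, we can assume that $x$ lies in the standard heart. Choose $\alpha$ for $\cB=\{x_1,\dots,x_r\}$ as in \ref{alternative}, and take $y=x_k$. The object $\Phi_\alpha x_k$ is non-zero and lies in $\cC^{\leq0}$, so it does not lie in $\cC^{\geq1}$. Hence there is a non-zero composite
\[
\Phi_\alpha x_j\to\cS_i\to\Phi_\alpha x_k.
\]
Since $x$ is a semibrick, $j=k$ and the composite is invertible. Thus $\Phi_\alpha x_k$ is a summand of $\cS_i$, and so is isomorphic to it. The $x_k$ are pairwise non-isomorphic, so the resulting simples are distinct.
\end{proof}

Geometrically, $\cS_i$ is the sheaf $\mathcal{O}(-1)$ on the $i$th exceptional curve. The functor $\Phi_i$ is a spherical twist for the minimal resolution, and is an inverse flop functor for $3$-folds. The geometric forms of \ref{main} and \ref{semibricks} follow by the translation in \cite[\S5]{HW1}.

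\begin{rem}\label{example}
The characterisation of atoms in \S\ref{sec: compare} is not concealed in the facts used above. Consider the minimal resolution of the $A_2$ singularity, where $\Phi_1\Phi_2\Phi_1\cong\Phi_2\Phi_1\Phi_2$, but replace $\cH$ by an arrangement of six lines in $\mathbb{R}^2$. Place $\cC$ in all twelve chambers, and label the walls alternately $1$ and $2$. Then \eqref{braid} becomes $(\Phi_1\Phi_2)^3\cong(\Phi_2\Phi_1)^3$, which is true, and so every proof in this section applies. However, there is now an atom with functor
\[
\Phi_2\Phi_1\Phi_2\Phi_1\cong\Phi_1\Phi_2\Phi_1\Phi_1,
\]
and by \ref{one wall} this sends $\cS_1$ into $\cC^{\geq2}$. So statement (a) of \S\ref{sec: compare} fails.
\end{rem}

\section{Classification of \textnormal{t}-Structures}

Since \ref{main} allows infinite collections, it applies directly to a heart.

\begin{cor}\label{t-structures}
Let $\cA$ be the heart of a bounded t-structure on $\cC_\sC$. Then $\Phi_\beta\cA$ equals the standard heart of $\cC_\sD$ for some $\beta\colon\sC\to\sD$. In particular, $\cA$ has finite length and has $n$ simples.
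\end{cor}
\begin{proof}
Choose $m$ such that, with respect to $\cA$, all of $\cS_1,\dots,\cS_n$ have cohomology in degrees between $-m$ and $m$. Then
\[
\Hom(x,\cS_i[-k])=0=\Hom(\cS_i[k],x)
\]
for all $x\in\cA$, all $i$ and all $k>m$. Applying \ref{basic}(1) at the highest and lowest degrees of $x$ shows that $\cA\subseteq[-m,m]$ with respect to the standard t-structure. By \ref{main}, some $\Phi_\beta\cA$ is contained in a standard heart. An inclusion between hearts of bounded t-structures gives inclusions of both the aisles and the coaisles, and taking orthogonals shows that these are equalities.
\end{proof}

\section{Silting Discrete Derived Categories}

This section proves the analogue of \ref{alternative} in $\cT=\Db(\fmod A)$, where $A$ is a silting discrete finite dimensional algebra, and draws the same conclusions from it.

\subsection{Silting Discrete Preliminaries}
Call a t-structure $\cU=(\cU^{\leq0},\cU^{\geq0})$ on $\cT$ \emph{algebraic} if it is bounded and its heart has finite length. Two results of Koenig and Yang will be used, both valid for any finite dimensional algebra.
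\begin{enumerate}
\item Taking the simples of the heart is a bijection from algebraic t-structures to simple minded collections \cite[\S5, \S6]{KY}.
\item Simple minded collections can be mutated \cite[7.6, 7.8]{KY}. In particular, if $\cV$ is algebraic with simples $\cS_1,\dots,\cS_n$, then for each $i$ there is an algebraic t-structure with simples $\cS_1',\dots,\cS_n'$, where $\cS_i'=\cS_i[1]$, and $\cS_j'$ lies in the heart of $\cV$ for all $j\neq i$.
\end{enumerate}
We take silting discreteness in the form used in \cite[6.4]{HW1}, following \cite[2.4]{AM}: for each algebraic $\cU$, only finitely many simple minded collections lie in two given consecutive degrees with respect to $\cU$. It follows that only finitely many algebraic $\cV$ satisfy $\cU^{\leq-1}\subseteq\cV^{\leq0}\subseteq\cU^{\leq0}$.

\subsection{Main Result}

\begin{prop}\label{silting alternative}
Let $\cU$ be algebraic, and let $\cB\subseteq\cU^{\leq0}$. Then there is an algebraic $\cV$ with $\cB\subseteq\cV^{\leq0}$ which has the following property. For each $y\in\cU^{\geq0}$, either $y\in\cV^{\geq1}$, or there is a non-zero composite $x\to\cS_i\to y$ with $x\in\cB$ and $\cS_i$ a simple of $\cV$.
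\end{prop}
\begin{proof}
The algebraic $\cV$ with $\cB\cup\cU^{\leq-1}\subseteq\cV^{\leq0}\subseteq\cU^{\leq0}$ form a finite set containing $\cU$. Choose one for which $\cV^{\leq0}$ is minimal. Then $y\in\cU^{\geq0}\subseteq\cV^{\geq0}$, so if $y\notin\cV^{\geq1}$ there is a non-zero map $\cS_i\to y$ by \ref{basic}(1).

Let $\cW$ be the mutation of $\cV$ at $\cS_i$. Its simples $\cS_j'$ lie in $\cV^{\leq0}$, so $\cW^{\leq0}\subseteq\cV^{\leq0}$, and this inclusion is strict since $\cS_i=\cS_i'[-1]\notin\cW^{\leq0}$. By minimality, some $x\in\cB\cup\cU^{\leq-1}$ is not in $\cW^{\leq0}$. By \ref{basic}(1) it has a non-zero map to some $\cS_j'[-k]$ with $k\geq1$. Since $x\in\cV^{\leq0}$, this forces $j=i$ and $k=1$, so the target is $\cS_i$. The composite $x\to\cS_i\to y$ is non-zero by \ref{basic}(2). Finally $\Hom(\cU^{\leq-1},y)=0$, and so $x\in\cB$.
\end{proof}

\begin{thm}\label{silting main}
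Let $A$ be silting discrete, and suppose that $x\in\Db(\fmod A)$ satisfies $\Hom(x,x[k])=0$ for all $k<0$.
\begin{enumerate}
\item $x$ lies in the heart of an algebraic t-structure.
\item If $x=x_1\oplus\dots\oplus x_r$ is a semibrick, then $x_1,\dots,x_r$ belong to a simple minded collection.
\end{enumerate}
\end{thm}
\begin{proof}
(1) With respect to a suitable shift $\cU$ of the standard t-structure, $x\in[a,0]$ for some $a\leq0$. If $a<0$, apply \ref{silting alternative} with $\cB=\{x\}$ and $y=x[a]$. Since $\Hom(x,y)=0$, it follows that $x\in[a+1,0]$ with respect to $\cV$. Now repeat, with $\cV$ in place of $\cU$.\\
(2) By (1), choose an algebraic $\cU$ whose heart contains $x$, and apply \ref{silting alternative} with $\cB=\{x_1,\dots,x_r\}$. Each $x_k$ is a non-zero object of $\cV^{\leq0}$, so there is a non-zero composite $x_j\to\cS_i\to x_k$. This is invertible since $x$ is a semibrick, and so $x_k\cong\cS_i$.
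\end{proof}

\end{document}
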